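\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\hypersetup{hidelinks}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{innerthm}{Theorem}
\newenvironment{repthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{repcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\AAA}{\mathscr{A}}
\newcommand{\CCC}{\mathscr{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
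\newcommand{\kk}{\Bbbk}
\newcommand{\TT}{\mathbf{T}}

\title{\textbf{The Charney--Davis inequality for poset associahedra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galashin asked whether the $\gamma$-vector of a poset associahedron is nonnegative. These polytopes need not be flag, so the conjectures of Charney--Davis and Gal make no prediction about them. We prove that the last entry of the $\gamma$-vector is positive for every finite connected poset. In particular, every even-dimensional poset associahedron satisfies the Charney--Davis inequality strictly. The same holds for affine poset cyclohedra. We deduce that, for both families, all coefficients of $\gamma(t+\frac14)$ are positive. The proof builds a chain complex on the faces of the order polytope whose homology lies in the middle degree. Nonnegativity of the whole $\gamma$-vector remains open.
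\end{abstract}

\tableofcontents

\section{Introduction}

Galashin \cite{Galashin} attached to each finite connected poset $P$ a simple polytope $\AAA(P)$ of dimension $|P|-2$, the \emph{poset associahedron}. Chains give associahedra and claws give permutohedra. Both have nonnegative $\gamma$-vectors, and the question whether every $\AAA(P)$ does goes back to \cite{Galashin}; see \cite{NguyenThesis} for a survey.

The answer is known for special families. If the Hasse diagram of $P$ is a tree, then $\AAA(P)$ is the graph associahedron of a chordal graph, and a theorem of Postnikov, Reiner and Williams applies \cite{PRW}. Nguyen and Sack gave a stack-sorting interpretation for broom posets \cite{NSstack}, and they showed that the face numbers depend only on the comparability graph \cite{NScomp}. Nguyen \cite{Nguyen} found an identity relating the $h$-polynomials obtained when an autonomous chain is replaced by antichains. None of these results determines a sign for an arbitrary poset.

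For a simple polytope of dimension $2k$, the last entry of the $\gamma$-vector is $\gamma_k=(-1)^kh(-1)$. Charney and Davis \cite{CD} conjectured that this number is nonnegative for flag polytopes, and Gal \cite{Gal} extended the conjecture to all entries. Poset associahedra lie outside both conjectures, because the acyclic condition on tubings produces minimal non-faces of every size. Without flagness the expected signs can fail, even in families built from type A roots. For instance, Ferroni \cite{Ferroni} recently showed that symmetric edge polytopes need not be $\gamma$-positive.

We settle the Charney--Davis case of Galashin's question for all posets.

\begin{repthm}{\ref{thm:main}}
Let $P$ be a connected poset with $2m$ elements, and let $h_P$ be the $h$-polynomial of $\AAA(P)$. Then
\[ (-1)^{m-1}h_P(-1)>0. \]
\end{repthm}

Theorem \ref{thm:affine} is the corresponding statement for Galashin's affine poset cyclohedra. Applying the two theorems to all faces gives information about the whole $\gamma$-polynomial, in dimensions of both parities.

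\begin{repcor}{\ref{cor:shift}}
Let $Q$ be a poset associahedron or an affine poset cyclohedron of dimension $d$. Then $\gamma_Q(t+\frac14)$ has degree $\lfloor d/2\rfloor$, and all its coefficients are positive. In particular, $\gamma_{\lfloor d/2\rfloor}(Q)\geq1$.
\end{repcor}

Galashin's question asks for nonnegativity without the shift by $\frac14$. We do not prove this; see Remark \ref{rem:open}.

The plan of the proof comes from the work of Davis and Okun \cite{DO} on right-angled Coxeter groups, continued in \cite{AOS}. They view $h(-1)$ as an Euler characteristic in which every facet has weight $\frac12$, bound homology on one side, and obtain the other side by Poincar\'e duality. The usual obstacle is to prove acyclicity in odd dimensions. We use no group. Instead we construct a finite complex one tube at a time, and each even tube kills a generic half of the homology of its boundary. Generic linear maps play a related role in Karu's theorem on the $cd$-index \cite{Karu}. Two features make the construction work here. A filtration by the block containing a fixed element confines the unwanted homology to tubes that miss a single element. A choice of coefficients indexed by triples then lets those tubes be put in general position.

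The paper is organized as follows. Section \ref{sec:prelim} fixes notation for face numbers, tubings and order polytopes. In Section \ref{sec:main} we introduce \emph{centered systems} and deduce the main theorem from their existence, which is proved in Section \ref{sec:exist}. Section \ref{sec:cor} treats affine posets and the consequences for $\gamma$-polynomials.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polytopes and face numbers}

Let $Q$ be a simple polytope of dimension $d$. Its $f$-, $h$- and $\gamma$-polynomials are given by
\[ f_Q(x)=\sum_F x^{\dim F},\qquad h_Q(x)=f_Q(x-1)=(1+x)^d\,\gamma_Q\!\left(\frac{x}{(1+x)^2}\right), \]
where $F$ runs over the nonempty faces and $\gamma_Q(t)=\sum_{i\le d/2}\gamma_i(Q)t^i$. The $\gamma$-polynomial exists by the Dehn--Sommerville relations, and it has integer coefficients. If $d$ is odd, then $h_Q(-1)=0$. If $d$ is even, we write
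\[ \sigma(Q)=(-1)^{d/2}h_Q(-1)=\gamma_{d/2}(Q). \]

\begin{lemma}\label{lem:expansion}
For every simple $d$-polytope $Q$,
\[ 2^d\gamma_Q(t)=\sum_{\dim F\text{ even}}\sigma(F)\,(4t-1)^{(\dim F)/2}. \]
\end{lemma}

\begin{proof}
A face of dimension $k$ lies in $\binom{d-k}{j-k}$ faces of dimension $j$. Hence
\[ \sum_F(1+x)^{d-\dim F}(1-x)^{\dim F}f_F(-2)=\sum_G(2x-2)^{\dim G}\,2^{d-\dim G}=2^dh_Q(x). \]
Divide by $(1+x)^d$. Then use $f_F(-2)=h_F(-1)$ and $(1-x)^2/(1+x)^2=1-4t$, where $t=x/(1+x)^2$.
\end{proof}

\subsection{Poset associahedra}

A nonempty subset of a poset $P$ is \emph{connected} if it induces a connected subgraph of the Hasse diagram. It is \emph{convex} if it contains every element lying between two of its elements. A \emph{tube} is a connected convex subset, and a tube $\tau$ is \emph{proper} if $1<|\tau|<|P|$. For disjoint tubes, write $\tau\prec\tau'$ if some element of $\tau$ is below some element of $\tau'$. A \emph{tubing} is a set of proper tubes, pairwise nested or disjoint, that contains no cycle $\tau_1\prec\dots\prec\tau_k\prec\tau_1$.

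\begin{thm}[\cite{Galashin}]\label{thm:galashin}
For each finite connected poset $P$ with $|P|\geq2$, there is a simple polytope $\AAA(P)$ of dimension $|P|-2$ whose nonempty faces correspond to the tubings of $P$, ordered by reverse inclusion. A tubing with $k$ tubes gives a face of codimension $k$. Every face is combinatorially a product of poset associahedra.
\end{thm}

Summing over all tubings $\TT$ of $P$, we define
\begin{equation}\label{eq:chi}
\chi(P)=\sum_{\TT}\left(-\tfrac12\right)^{|\TT|},\qquad\text{so that}\qquad h_P(-1)=(-2)^{|P|-2}\chi(P).
\end{equation}
In particular, $\chi(P)=0$ when $|P|\geq3$ is odd.

\subsection{Admissible partitions}

Let $Y$ be a finite poset. We always give a subset $B\subseteq Y$ the order generated by the cover relations of $Y$ that lie inside $B$. Its Hasse diagram is then the induced subgraph. If $B$ is convex, this is the usual subposet.

Orient the Hasse diagram of $Y$ upwards. A set partition $\pi$ of $Y$ is \emph{admissible} if its blocks are connected and, after contracting the blocks and discarding loops, no directed cycle remains. The blocks of such a partition are convex. Let $L(Y)$ be the set of admissible partitions. We write $\rho\le\pi$ if $\rho$ refines $\pi$, and $|\pi|$ for the number of blocks.

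\begin{lemma}\label{lem:L}
Let $Y$ be a finite poset.
\begin{enumerate}[(a)]
\item For $\pi\in L(Y)$, the set $\{\rho\in L(Y):\rho\le\pi\}$ is the product $\prod_{B\in\pi}L(B)$. Removing a block $T$ from $\pi$ leaves an element of $L(Y\setminus T)$.
\item Suppose $Y$ is connected and $|Y|\ge2$. Then $L(Y)$ is anti-isomorphic to the face lattice of a polytope, the \emph{order polytope} of $Y$. The face $F_\pi$ has dimension $|\pi|-2$, and $F_{\{Y\}}=\emptyset$.
\item Under the same hypothesis, $\{Y\setminus v,\{v\}\}$ is admissible for some $v\in Y$.
\item Under the same hypothesis,
\[ \chi(Y)=\sum_{\pi\in L(Y),\ \pi\neq\{Y\}}\ \ \prod_{B\in\pi,\ |B|\geq2}\left(-\tfrac12\chi(B)\right). \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A directed cycle for a refinement of $\pi$ either stays in one block of $\pi$ or gives a closed directed walk for $\pi$. The remaining assertions hold because subgraphs of acyclic graphs are acyclic.

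(b) See \cite[Section 2.1]{Galashin}, which extends \cite{Stanley}.

(c) Let $T$ be maximal among the tubes different from $Y$. By convexity, contracting $T$ gives an acyclic graph, and this graph generates a connected poset. In that poset some $v$ covers $T$ or is covered by $T$. Then $T\cup\{v\}$ is a tube, so it equals $Y$.

(d) The maximal tubes of a tubing, together with the uncovered elements, form a partition $\pi\neq\{Y\}$. It is admissible: by transitivity we may skip the singletons in a directed cycle, which would then contradict either the acyclic condition or the convexity of a tube. Conversely, the nonsingleton blocks of an admissible $\pi\ne\{Y\}$, together with any tubing of each of them, form a tubing by the argument in (a).
\end{proof}

\begin{example}\label{ex:crown}
Let $P$ be the crown with three minimal and three maximal elements, whose Hasse diagram is a hexagon. Three alternate edges are pairwise compatible tubes that violate the acyclic condition, so $\AAA(P)$ is not flag. The nonzero terms in Lemma \ref{lem:L}(d) come from the partition into singletons, $6$ edges, $9$ pairs of edges, and $6$ paths with four elements. Such a path has $\chi=-\frac14$. Thus $\chi(P)=1-3+\frac94+\frac68=1$, and $\gamma_2=16$.
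\end{example}

\section{The main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $P$ be a connected poset with $2m$ elements, and let $h_P$ be the $h$-polynomial of $\AAA(P)$. Then
\[ (-1)^{m-1}h_P(-1)>0. \]
\end{thm}

We will lift Lemma \ref{lem:L}(d) to chain complexes. Let $\kk$ be the algebraic closure of $\mathbb{F}_2$, so that no signs are needed. All complexes are finite-dimensional over $\kk$ and $\ZZ$-graded, with a differential $\partial$ of degree $-1$. We write $e(\cdot)$ for the Euler characteristic.

\subsection{Systems}

Fix a finite set $\Omega$ of odd size. For every three-element subset $Z\subseteq\Omega$, let $W_Z=\kk^2$. We place it in degree $0$ and identify it with its dual by the standard basis. A set $B\subseteq\Omega$ \emph{captures} $Z$ if $|B\cap Z|\geq2$. Disjoint sets never capture the same triple.

Let $w_B=2^c$, where $c$ is the number of triples captured by $B$. For a set partition $\pi$ of $Y\subseteq\Omega$, let $W_\pi$ be the tensor product of the $W_Z$ over the triples captured by $Y$ but by no block of $\pi$. For $\rho\le\pi$ we have
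\begin{equation}\label{eq:W}
W_\rho=W_\pi\otimes\bigotimes_{B\in\pi}W_{\rho|_B},\qquad\text{and}\qquad w_Y=\dim W_\pi\cdot\prod_{B\in\pi}w_B.
\end{equation}

A \emph{family} is a set $\FF$ of connected posets on subsets of $\Omega$ that is closed under passing to connected subsets. For a poset $Y$, let $\FF(Y)$ be the family of its connected subsets, and let $\FF^\circ(Y)=\FF(Y)\setminus\{Y\}$.

\begin{definition}\label{def:system}
A \emph{system} $A$ on $\FF$ consists of a graded vector space $G_B$ and a map $\partial_B:G_B\to A_B$ of degree $-1$ for each $B\in\FF$. Here
\[ G_\pi=W_\pi\otimes\bigotimes_{B\in\pi}G_B,\qquad A_Y=\bigoplus_{\pi\in L(Y)}G_\pi. \]
We require that $G_B=\kk$ in degree $0$ when $|B|=1$. By Lemma \ref{lem:L}(a) and \eqref{eq:W}, the maps $\partial_B$ extend by the Leibniz rule to a map $\partial$ on each $A_Y$. We also require that $\partial^2=0$.
\end{definition}

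The complex $A_Y$ is defined whenever $\FF(Y)\subseteq\FF$, even if $Y$ is disconnected. For $\pi\in L(Y)$, and for connected $Y$ with $|Y|\geq2$, we set
\[ A_\pi=\bigoplus_{\rho\le\pi}G_\rho=W_\pi\otimes\bigotimes_{B\in\pi}A_B,\qquad C_Y=\bigoplus_{\pi\in L(Y),\ \pi\neq\{Y\}}G_\pi. \]
These are subcomplexes of $A_Y$, and $C_Y$ is defined as soon as $\FF^\circ(Y)\subseteq\FF$. The quotient $G_Y=A_Y/C_Y$ is again a complex. The \emph{support} of an element is the set of partitions at which it has a nonzero component.

\begin{definition}
A system is \emph{reduced} if $G_B=0$ whenever $|B|\geq3$ is odd, and $G_B$ lies in degree $|B|/2$ whenever $|B|$ is even. A system is \emph{centered} if the following hold for all $B\in\FF$.
\begin{itemize}
\item If $|B|\geq3$ is odd, then $G_B$ and $A_B$ are acyclic.
\item If $|B|=2m$, then $H(G_B)$ lies in degree $m$, $H(A_B)$ lies in degree $m-1$, and the two have the same dimension.
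\end{itemize}
\end{definition}

In a reduced system, a partition $\pi$ of $Y$ with $s$ singleton blocks has $G_\pi$ in degree $(|Y|-s)/2$. So $A_Y$ vanishes above degree $\lfloor|Y|/2\rfloor$, and that degree is spanned by the partitions with at most one singleton.

\begin{example}
Let $Y=\Omega$ be the chain $1\prec2\prec3$. Then $C_{\{1,2\}}=C_{\{2,3\}}=\kk^2$. A reduced centered system on $\FF^\circ(Y)$ chooses a line in each of these spaces. The complex $C_Y$ is $\kk\oplus\kk\to\kk^2$, and it is acyclic exactly when the two lines differ.
\end{example}

For $|B|=2$ we have $C_B=\bigotimes_{Z\supset B}W_Z$. Given $o\in\Omega\setminus B$, let $N_B\subset C_B$ be the half-dimensional subspace obtained by fixing the first basis vector in the factor $W_{B\cup\{o\}}$.

\begin{prop}\label{prop:exist}
Every family $\FF$ carries a reduced centered system. If $o\in\Omega$ lies in no member of $\FF$, the system can be chosen so that $\partial(G_B)\cap N_B=0$ for all $B\in\FF$ with $|B|=2$.
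\end{prop}

\begin{prop}\label{prop:reduce}
Theorem \ref{thm:main} follows from Proposition \ref{prop:exist}.
\end{prop}

The lemmas below prepare the proof of Proposition \ref{prop:reduce}. They do not use Proposition \ref{prop:exist}.

For connected $B$ of even size, put $g_B=\frac12|\chi(B)|\,w_B$. This is an integer. Indeed, $2^{|B|-2}\chi(B)\in\ZZ$, and $B$ captures at least $\binom{|B|}2\geq|B|-1$ triples because $B\neq\Omega$.

\begin{lemma}\label{lem:euler}
Let $Y$ be connected with $|Y|\geq2$. A centered system on $\FF^\circ(Y)$ has $e(C_Y)=\chi(Y)w_Y$. A centered system on $\FF(Y)$ has $e(G_Y)=-\frac12\chi(Y)w_Y$, and hence $\dim H(G_Y)=g_Y$ if $|Y|$ is even.
\end{lemma}

\begin{proof}
Use induction on $|Y|$. The first formula follows from the second one for smaller sets, together with \eqref{eq:W} and Lemma \ref{lem:L}(d). If the system is centered on $\FF(Y)$, then $e(A_Y)=-e(G_Y)$. Thus $e(C_Y)=-2e(G_Y)$.
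\end{proof}

\subsection{Reduction and duality}

The first lemma is the usual construction of a minimal model \cite{Sullivan}.

\begin{lemma}\label{lem:minimal}
Let $A$ be a system such that $H(G_B)=0$ for odd $|B|\geq3$, and $H(G_B)$ lies in degree $|B|/2$ for even $|B|$. Then there is a reduced system $A'$ with $G'_B=H(G_B)$, together with quasi-isomorphisms $A'_B\to A_B$ and $C'_Y\to C_Y$ whenever these complexes are defined.
\end{lemma}

\begin{proof}
By induction on $|B|$ we define $\partial'_B$ and a map $\phi:G'_B\to A_B$ that induces a quasi-isomorphism $G'_B\to G_B$. We extend $\phi$ to each $G'_\pi$ by tensor products. Suppose this has been done on $\FF^\circ(B)$, so that $\phi:C'_B\to C_B$ is a chain map. Filter by the number of blocks. The induced maps $G'_\pi\to G_\pi$ are tensor products of quasi-isomorphisms, so $\phi:C'_B\to C_B$ is a quasi-isomorphism.

Represent each element $g$ of a basis of $H(G_B)$ by some $x\in A_B$ with $\partial x\in C_B$. Write $\partial x=\phi(z)+\partial y$, where $z\in C'_B$ is a cycle and $y\in C_B$. Set $\partial'g=z$ and $\phi(g)=x+y$. Then $\phi:A'_B\to A_B$ is a chain map, and it is a quasi-isomorphism by the five lemma.
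\end{proof}

The second lemma is a form of Verdier duality for cellular sheaves; compare \cite{Curry}.

\begin{lemma}\label{lem:dual}
For every system $A$ on $\FF$, there is a system $A^\vee$ on $\FF$ such that
\begin{gather*}
H_i(G^\vee_B)\cong H_{|B|-1-i}(A_B)^*,\qquad H_i(A^\vee_B)\cong H_{|B|-1-i}(G_B)^*,\\
H_i(C^\vee_Y)\cong H_{|Y|-2-i}(C_Y)^*,
\end{gather*}
whenever these complexes are defined. In particular, if $A$ is centered, so is $A^\vee$.
\end{lemma}

\begin{proof}
Let $G_B^\vee=A_B^*$, with degree $i$ dual to degree $|B|-1-i$. Then $G^\vee_\pi=A_\pi^*$. Let $\partial_B^\vee$ be the transpose of the differential of $A_B$, plus the transposes of the inclusions $A_\pi\to A_B$ for all two-block partitions $\pi\in L(B)$. The first isomorphism is then clear.

Let $Y$ be connected with $|Y|\geq 2$. The linear dual of $A_Y^\vee$ is
\[ E=\bigoplus_{\pi\in L(Y)}A_\pi, \]
with the degrees of $A_\pi$ raised by $|\pi|-1$. Here $E_k$ is dual to degree $|Y|-1-k$. The transpose of $\partial^\vee$ is $\partial+\iota$, where $\iota$ is the sum of the inclusions $A_\pi\to A_{\pi'}$ over the cover relations of $L(Y)$. An interval of length two in a face lattice has two middle elements, so $(\partial+\iota)^2=0$. Hence $A^\vee$ is a system.

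Write $E=\bigoplus_{\rho\le\pi}G_\rho$ and filter by $|\rho|$. By Lemma \ref{lem:L}(b), the graded piece belonging to $\rho$ is the tensor product of $G_\rho$ with the augmented cellular chain complex of the polytope $F_\rho$. This is acyclic unless $\rho=\{Y\}$. So $E\to G_Y$ is a quasi-isomorphism, which gives the second formula.

The dual of $C_Y^\vee$ is $E'=\bigoplus_{\pi\neq\{Y\}}A_\pi$, which involves only $\FF^\circ(Y)$. Map $E'$ to $C_Y$ by the inclusions on the summands with $|\pi|=2$, and by zero on the others. This is a chain map of degree $-1$, since every edge has two vertices. On the graded piece belonging to $\rho$, it is the identity of $G_\rho$ tensored with the augmentation of the cellular chain complex of $F_\rho$. Hence it is a quasi-isomorphism, which gives the third formula.
\end{proof}

\subsection{Vanishing}

\begin{lemma}\label{lem:root}
Let $Y$ be connected with $|Y|\ge2$. Let $A$ be a reduced system on $\FF^\circ(Y)$ such that $H_i(A_B)=0$ whenever $|B|\geq2$ and $i>|B|/2-1$. Let $x\in C_Y$ be a nonzero element of degree $\lfloor|Y|/2\rfloor$, and let $r\in Y$. Among the blocks containing $r$ of the partitions in the support of $x$, let $T$ be maximal under inclusion.

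If no partition in the support of $\partial x$ has $T$ as a block, then $|T|=|Y|-1$ and $|Y|$ is odd.
\end{lemma}

\begin{proof}
First let $X\subsetneq Y$ be any subset with $|X|\geq2$. We claim that $H_i(A_X)=0$ for $i>|X|/2-1$. For connected $X$ this is the hypothesis. Otherwise $X$ has at least two components, and each component $B$ has homology in degrees at most $(|B|-1)/2$. The claim then follows from the K\"unneth formula. Consequently $\partial$ is injective on the top degree $\lfloor|X|/2\rfloor$ of $A_X$.

Now let $X=Y\setminus T$, which is nonempty. Let $x_T\neq0$ be the sum of the components of $x$ at partitions having $T$ as a block. By Lemma \ref{lem:L}(a) and the definition of $W_\pi$, we may regard $x_T$ as an element of
\[ W_{\{T,X\}}\otimes G_T\otimes A_X. \]
The differential only refines partitions, and $\partial_T$ refines $T$ strictly because $A$ is reduced. Since $T$ is maximal, the part of $\partial x$ having $T$ as a block is $(1\otimes1\otimes\partial)x_T$. By assumption, this vanishes.

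All partitions in the support of $x$ have at most one singleton, so the $A_X$-factors of $x_T$ lie in the top degree. The first paragraph therefore forces $|X|=1$. Then $T$ is not a singleton and $G_T\neq0$, so $|T|$ is even.
\end{proof}

\begin{lemma}\label{lem:even}
Let $Y$ be connected with $|Y|=2m$, and let $A$ be a centered system on $\FF^\circ(Y)$. Then $H(C_Y)$ lies in degree $m-1$, and
\[ \dim H_{m-1}(C_Y)=(-1)^{m-1}\chi(Y)w_Y=2g_Y. \]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:minimal} we may assume that $A$ is reduced. Then $C_Y$ vanishes above degree $m$, and by Lemma \ref{lem:root} it has no nonzero cycle in degree $m$. Hence $H_i(C_Y)=0$ for $i\geq m$. The same holds for the centered system $A^\vee$. By Lemma \ref{lem:dual}, $H_i(C_Y)=0$ for $i\le m-2$. Lemma \ref{lem:euler} gives the dimension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
Let $\Omega=P\sqcup\{o\}$, and let $A$ be a system on $\FF^\circ(P)$ as in Proposition \ref{prop:exist}. By \eqref{eq:chi} and Lemma \ref{lem:even},
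\[ (-1)^{m-1}h_P(-1)=4^{m-1}\dim H_{m-1}(C_P)/w_P\ \geq\ 0. \]
It remains to show that $H_{m-1}(C_P)\neq0$. We use induction on $m$. The case $m=1$ is clear, so let $m\geq2$.

By Lemma \ref{lem:L}(c), choose admissible partitions
\[ \pi=\{T,\{v\}\}\ \geq\ \rho=\{B,\{v'\},\{v\}\}. \]
The edge $F_\rho$ has a second vertex $F_{\pi'}$, where $\pi'$ is either $\{B\cup\{v\},\{v'\}\}$ or $\{B,\{v,v'\}\}$. Put $X=\bigotimes_{a\in B}W_{\{a,v,o\}}$ and $W'=W_{\{v,v',o\}}$. Then
\[ A_\pi=X\otimes W'\otimes A_T,\qquad A_\rho=X\otimes W'\otimes W_{\{B,\{v'\}\}}\otimes A_B. \]
We make three choices.
\begin{itemize}
\item Let $\xi\in X$ be the tensor product of the first basis vectors.
\item Let $z\in A_B$ be a cycle of degree $m-2$ that is not a boundary. It exists because $g_B>0$ by induction.
\item Let $\omega\in W'\otimes W_{\{B,\{v'\}\}}$ be nonzero. This space contains $W_Z$ as a tensor factor for every $Z\supset\{v,v'\}$. If $\{v,v'\}$ is a block of $\pi'$, choose $\omega$ in the tensor product of $\partial(G_{\{v,v'\}})$ with the remaining factors.
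\end{itemize}
Then $\xi\otimes\omega\otimes z=\partial x'$ for some $x'\in A_{\pi'}$. This follows from the acyclicity of $A_{B\cup\{v\}}$ in the first case, and from the choice of $\omega$ in the second. Since $A_T$ is acyclic, we also have $\omega\otimes z=\partial x$ for some $x\in W'\otimes A_T$. So
\[ c=\xi\otimes x+x' \]
is a cycle of degree $m-1$ in $C_P$. We show that it is not a boundary.

The cycle $\omega\otimes z$ is not a boundary in $W'\otimes A_{\{B,\{v'\}\}}$. Hence $v'$ lies in a nonsingleton block of some partition in the support of $x$. On the other hand, $v'$ is a singleton in every partition in the support of $\partial x$. Apply Lemma \ref{lem:root} to the poset $T$, with $r=v'$, and to a suitable coordinate of $x$ with respect to $W'$. We find that $x$ has a nonzero component $x''$ at $\{T\setminus u,\{u\}\}$ for some $u\in B$.

The partition $\mu=\{T\setminus u,\{u\},\{v\}\}$ does not refine $\pi'$, because $T\setminus u$ contains both $v'$ and an element of $B$. So the component of $c$ at $\mu$ is $\xi\otimes x''\neq0$.

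Suppose that $c=\partial y$. The partitions in the support of $y$ have no singletons and differ from $\{P\}$. The only one that $\mu$ can refine is $\{T\setminus u,\{u,v\}\}$. Thus $\{u,v\}$ is connected, and $\xi\otimes x''$ lies in the tensor product of $\partial(G_{\{u,v\}})$ with the remaining factors. By the choice of $\xi$, it also lies in the tensor product of $N_{\{u,v\}}$ with those factors. This contradicts $\partial(G_{\{u,v\}})\cap N_{\{u,v\}}=0$.
\end{proof}

\section{Proof of Proposition \ref{prop:exist}}\label{sec:exist}

Let $\MM(\FF)$ be the set of reduced centered systems on $\FF$ in which $G_B=\kk^{g_B}$ for all $B$ of even size. It is a subset of the affine space of all tuples $(\partial_B)$. By Lemma \ref{lem:euler}, every reduced centered system becomes a point of $\MM(\FF)$ after a choice of bases.

\begin{lemma}\label{lem:moduli}
The set $\MM(\FF)$ is empty or an irreducible variety. For families $\FF'\subseteq\FF$, the restriction map $\MM(\FF)\to\MM(\FF')$ is open.
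\end{lemma}

\begin{proof}
It suffices to add one poset at a time, so let $\FF=\FF'\sqcup\{Y\}$. A singleton adds no data. If $|Y|\geq3$ is odd, then $\MM(\FF)$ is the open subset of $\MM(\FF')$ on which $C_Y$ is acyclic.

Let $|Y|=2m$. By Lemma \ref{lem:even}, the differential of $C_Y$ has constant rank over $\MM(\FF')$ in each degree. So its cycles of degree $m-1$ form a vector bundle $\mathcal{Z}_Y$. An extension to $\FF$ is a linear map $\kk^{g_Y}\to\mathcal{Z}_Y$. It is centered exactly when the induced map to the $2g_Y$-dimensional space $H_{m-1}(C_Y)$ is injective. Thus $\MM(\FF)$ is an open subset of a vector bundle over $\MM(\FF')$.
\end{proof}

The proof also shows that $\MM(\FF)\to\MM(\FF')$ is surjective when $|Y|$ is even. The difficulty lies in the odd case. There we will use the following consequence of Rado's theorem.

\begin{lemma}\label{lem:rado}
Let $U$ be a subspace of $\bigoplus_{v\in V}H_v$, where $\dim H_v=2g_v$. For $R\subseteq V$, put
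\[ U_R=U\cap\bigoplus_{v\in R}H_v,\qquad g_R=\sum_{v\in R}g_v. \]
If $\dim U_R\le g_R$ for all $R$, then there are subspaces $\Lambda_v\subseteq H_v$ of dimension $g_v$ with $U\cap\bigoplus_v\Lambda_v=0$.
\end{lemma}

\begin{proof}
Let $X_v\subseteq U^*$ be the image of $H_v^*$. Then $\sum_{v\notin R}X_v$ has dimension $\dim U-\dim U_R$. The defect form of Rado's theorem \cite{Rado,Perfect} says that the largest rank obtainable by choosing $g_v$ vectors from each $X_v$ is
\[ \min_{R\subseteq V}\Big(\dim\sum_{v\notin R}X_v+g_R\Big). \]
This is at least $\dim U$. So we can choose $g_v$ linear forms on each $H_v$ whose restrictions together span $U^*$. Take $\Lambda_v$ of dimension $g_v$ inside the common kernel of the forms chosen on $H_v$.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $Y$ be a connected poset on all of $\Omega$, with $|Y|=2m+1\geq3$. Let $\FF^-$ be the family of its connected subsets with at most $2m-1$ elements. If $\MM(\FF^-)$ is nonempty, then so is $\MM(\FF(Y))$.
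\end{lemma}

\begin{proof}
Let $A\in\MM(\FF^-)$. For each $v$ such that $Y\setminus v$ is connected, put $H_v=H_{m-1}(C_{Y\setminus v})$ and $g_v=g_{Y\setminus v}$. By Lemma \ref{lem:even}, this is all the homology of $C_{Y\setminus v}$, and $\dim H_v=2g_v$.

Given any subspaces $\Lambda_v\subseteq H_v$, we extend $A$ to a reduced system $A[\Lambda]$ on $\FF^\circ(Y)$. We take $G_{Y\setminus v}=\Lambda_v$ in degree $m$, and let $\partial$ be a linear choice of representing cycles. The complex attached to $Y\setminus v$ then has homology $H_v/\Lambda_v$, in degree $m-1$. Write $C[\Lambda]$ for the complex $C_Y$ of this system.

Let $V$ be the set of $v$ for which $\{Y\setminus v,\{v\}\}$ is admissible. The other subspaces $\Lambda_v$ do not affect $C[\Lambda]$, and we always take them of dimension $g_v$. From now on, $\Lambda$ also denotes $\bigoplus_{v\in V}\Lambda_v$.

\medskip
\emph{Step 1: the top homology.} Let $K\subseteq C[\Lambda]$ be the subcomplex spanned by the partitions with all blocks in $\FF^-$. Thus $K=C[0]$. Lemma \ref{lem:root} shows that $K$ has no nonzero cycle in degree $m$.

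Since $\Omega=Y$, the set $Y\setminus v$ captures every triple. Hence $W_{\{Y\setminus v,\{v\}\}}=\kk$ for $v\in V$. It follows that $C_{Y\setminus v}$ is a subcomplex of $K$, and that $C[\Lambda]/K=\Lambda$, in degree $m$. Put
\[ U=\ker\Big(\bigoplus_{v\in V}H_v\longrightarrow H_{m-1}(K)\Big). \]
The long exact sequence gives
\begin{equation}\label{eq:top}
H_m(C[\Lambda])\cong U\cap\Lambda,\qquad H_i(C[\Lambda])=0\quad\text{for }i>m.
\end{equation}

\emph{Step 2: duality.} The system $A[\Lambda]^\vee$ is centered on $\FF^-$. By Lemma \ref{lem:dual}, the homology of $G^\vee_{Y\setminus v}$ is $(H_v/\Lambda_v)^*$ in degree $m$, and its complex $A^\vee_{Y\setminus v}$ has no homology in degree $m$. So its reduction in Lemma \ref{lem:minimal} has the form $A'[\Lambda']$, where
\[ A'\in\MM(\FF^-),\qquad \dim\Lambda'_v=2g_v-\dim\Lambda_v. \]
Let $U'$ be the kernel from Step 1 for $A'$. Apply \eqref{eq:top} to $A'[\Lambda']$ and use Lemma \ref{lem:dual}. We see that $C[\Lambda]$ has homology only in degrees $m$ and $m-1$, and that $\dim H_{m-1}(C[\Lambda])=\dim(U'\cap\Lambda')$.

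If $\dim\Lambda_v=g_v$ for all $v$, then $A[\Lambda]$ is centered. In that case $e(C[\Lambda])=\chi(Y)w_Y=0$ by Lemma \ref{lem:euler}. In general $e(C[\Lambda])=e(K)+(-1)^m\dim\Lambda$. Therefore, for all $\Lambda$,
\begin{equation}\label{eq:index}
\dim(U\cap\Lambda)-\dim(U'\cap\Lambda')=\dim\Lambda-g_V.
\end{equation}

\emph{Step 3: a generic choice of $A$.} For $R\subseteq V$, let $u_R$ be the minimum of $\dim U_R$ over $\MM(\FF^-)$. Up to an additive constant, $\dim U_R$ is the dimension of the kernel of the map of vector bundles
\[ K_m\oplus\bigoplus_{v\in R}\mathcal{Z}_{Y\setminus v}\longrightarrow K_{m-1},\qquad (x,(z_v))\longmapsto\partial x+\sum_v z_v. \]
So the minimum is attained on a nonempty open set. By Lemma \ref{lem:moduli}, we can choose $A$ with $\dim U_R=u_R$ for all $R$ simultaneously.

Fix $R$, and take $\Lambda_v=0$ for $v\in R$ and $\Lambda_v=H_v$ for $v\in V\setminus R$. Then $U\cap\Lambda=U_{V\setminus R}$ and $U'\cap\Lambda'=U'_R$. Equation \eqref{eq:index} gives
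\begin{equation}\label{eq:first}
u_R\ \le\ \dim U'_R\ =\ u_{V\setminus R}+g_R-g_{V\setminus R}.
\end{equation}
For $R=V$ this says $u_V\le g_V$. The subspaces $U_R$ and $U_{V\setminus R}$ of $U$ meet trivially, so
\begin{equation}\label{eq:second}
u_R+u_{V\setminus R}\ \le\ g_V.
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} yields $u_R\le g_R$.

\medskip
\emph{Step 4: the choice of $\Lambda$.} By Lemma \ref{lem:rado}, there are subspaces $\Lambda_v$ of dimension $g_v$ with $U\cap\Lambda=0$. By \eqref{eq:index}, also $U'\cap\Lambda'=0$. Thus $C[\Lambda]$ is acyclic. Setting $G_Y=0$ extends $A[\Lambda]$ to a reduced centered system on $\FF(Y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We prove by induction on $n$, for all $\Omega$ at once, that $\MM(\FF)\neq\emptyset$ whenever all members of $\FF$ have at most $n$ elements. The case $n=1$ is trivial.

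First let $\FF=\FF(Y)$, with $Y$ connected of size $n$. If $n$ is even, any point of $\MM(\FF^\circ(Y))$ extends. If $n$ is odd, Lemma \ref{lem:odd} gives a reduced centered system for the ground set $Y$. To pass to $\Omega$, let $X_B$ be the tensor product of the $W_Z$ over the triples $Z\not\subseteq Y$ captured by $B$. Replace $G_B$ by $G_B\otimes X_B$, and $\partial_B$ by $\partial_B\otimes1$. This replaces $A_B$ by $A_B\otimes X_B$, so the new system is again reduced and centered.

For a general $\FF$, add its members of size $n$ one at a time. Suppose that $\FF=\FF'\sqcup\{Y\}$ and $\MM(\FF')\neq\emptyset$. By Lemma \ref{lem:moduli}, the images of $\MM(\FF')$ and $\MM(\FF(Y))$ are nonempty open subsets of the irreducible variety $\MM(\FF^\circ(Y))$. So they meet. Two systems with the same restriction to $\FF^\circ(Y)$ combine to a point of $\MM(\FF)$.

Finally, let $\FF_2$ consist of the members of $\FF$ with at most two elements. The conditions $\partial(G_B)\cap N_B=0$ define a nonempty open subset of $\MM(\FF_2)$. By Lemma \ref{lem:moduli}, it meets the image of $\MM(\FF)$.
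\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Affine poset cyclohedra and $\gamma$-polynomials}\label{sec:cor}

We recall the affine setting from \cite{Galashin}. An \emph{affine poset} $\tilde P$ of order $n$ is a partial order on $\ZZ$ that is invariant under the shift by $n$, has $i\prec i+n$ for all $i$, and has the property that for all $i,j$ there is some $k\geq0$ with $i\preceq j+kn$. Its proper tubes are the connected convex sets with at least two elements and at most one element in each residue class. Tubings are defined as before and must be invariant under the shift.

We use three facts from \cite{Galashin}.
\begin{itemize}
\item The tubings index the faces of a simple $(n-1)$-dimensional polytope $\CCC(\tilde P)$, the \emph{affine poset cyclohedron}. The codimension of a face is the number of orbits of tubes.
\item Every face of $\CCC(\tilde P)$ is a product of poset associahedra and affine poset cyclohedra.
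\item The shift-invariant admissible partitions $\pi$ of $\tilde P$ into proper tubes and singletons index the nonempty faces $F_\pi$ of the \emph{affine order polytope}, with finer partitions giving larger faces. If $|\pi|$ denotes the number of orbits of blocks, then $\dim F_\pi=|\pi|-1$.
\end{itemize}

\begin{thm}\label{thm:affine}
If $\tilde P$ is an affine poset of order $2m+1$, then $(-1)^mh_{\CCC(\tilde P)}(-1)>0$.
\end{thm}

\begin{proof}
For $m=0$ the polytope is a point, so let $m\geq1$. Put $\Omega=\ZZ/(2m+1)$. Each orbit of blocks determines a connected poset on a subset of $\Omega$. Let $A$ be a reduced centered system on the family of all such connected posets. Define $G_\pi$ and $A_\pi$ as before, with one tensor factor for each orbit. The refinements of $\pi$ are obtained by choosing an admissible partition of one block in each orbit. Hence $C=\bigoplus_\pi G_\pi$ is a complex, and so is the analogous sum $C^\vee$ for $A^\vee$.

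The proofs of Lemmas \ref{lem:L}(d) and \ref{lem:euler} give
\[ h_{\CCC(\tilde P)}(-1)=4^me(C)/w_\Omega. \]
The last paragraph of the proof of Lemma \ref{lem:dual} applies to the affine order polytope. Its vertices now have $|\pi|=1$, so the map $E'\to C$ has degree $0$. We obtain
\[ H_i(C^\vee)\cong H_{2m-i}(C)^*. \]
Both $A$ and $A^\vee$ are centered, so no $G_\pi$ or $G^\vee_\pi$ has homology above degree $m$. The same is then true of $C$ and $C^\vee$. Therefore $H(C)$ lies in degree $m$.

To see that $H_m(C)\ne0$, take a vertex $F_\pi$. Its single orbit of blocks has size $2m+1$. By Lemma \ref{lem:L}(c), $F_\pi$ lies on an edge $F_\rho$ whose two orbits have sizes $2m$ and $1$. Let $F_{\pi'}$ be the other endpoint. By Theorem \ref{thm:main} and Lemma \ref{lem:euler}, $A_\rho$ has a cycle $z$ of degree $m-1$ that is not a boundary.

The complexes $A_\pi$ and $A_{\pi'}$ are acyclic, so $z=\partial x=\partial x'$ with $x\in A_\pi$ and $x'\in A_{\pi'}$. A face containing both endpoints contains the edge, so $A_\pi\cap A_{\pi'}=A_\rho$. Hence $x\neq x'$. Thus $x+x'$ is a nonzero cycle in the top degree of $C$.
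\end{proof}

\begin{cor}\label{cor:shift}
Let $Q$ be a poset associahedron or an affine poset cyclohedron of dimension $d$. Then $\gamma_Q(t+\frac14)$ has degree $\lfloor d/2\rfloor$, and all its coefficients are positive. In particular, $\gamma_{\lfloor d/2\rfloor}(Q)\geq1$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:expansion}, the coefficient of $t^j$ is $2^{2j-d}\sum_{\dim F=2j}\sigma(F)$. Each $F$ is a product of poset associahedra and affine poset cyclohedra, and $h$-polynomials are multiplicative. If some factor has odd dimension, then $\sigma(F)=0$. Otherwise $\sigma(F)>0$ by Theorems \ref{thm:main} and \ref{thm:affine}.

It remains to find a face of the second kind in each dimension $2j\le d$. If $2j=d$, take $Q$ itself. Otherwise, repeated use of Lemma \ref{lem:L}(c) gives a proper tube $\tau$ with $2j+2$ elements. (In the affine case, start from a block of a vertex of the affine order polytope.) Take a maximal tubing containing $\tau$, and delete the tubes strictly inside $\tau$, along with their shifts in the affine case. The resulting face is a copy of $\AAA(\tau)$.

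The last assertion holds because the leading coefficient is the integer $\gamma_{\lfloor d/2\rfloor}(Q)$.
\end{proof}

\begin{cor}
Let $Q$ be as in Corollary \ref{cor:shift}. Then $\gamma_Q(t)>0$ for all real $t\geq0$. If $d$ is even, then $h_Q$ has no zero on the unit circle. If $d$ is odd, its only zero there is a simple zero at $-1$.
\end{cor}

\begin{proof}
For $t\geq\frac14$, use Corollary \ref{cor:shift}. For $0\le t\le\frac14$, write $t=x/(1+x)^2$ with $0\le x\le1$, and note that $h_Q(x)>0$. If $|x|=1$ and $x\neq-1$, then $x/(1+x)^2=|1+x|^{-2}\geq\frac14$, so $h_Q(x)\neq0$. The order of vanishing at $-1$ is $d-2\deg\gamma_Q$.
\end{proof}

\begin{remark}\label{rem:open}
Corollary \ref{cor:shift} is weaker than nonnegativity of the $\gamma$-vector, as the polynomial $1-t+4t^2$ shows. For poset associahedra one also has $\gamma_1\geq0$. Indeed, $\gamma_1$ is the number of proper tubes minus $2(|P|-2)$. If $|P|\geq3$ and $v$ is as in Lemma \ref{lem:L}(c), then $P$ has all proper tubes of $P\setminus v$, the tube $P\setminus v$, and an edge at $v$, so induction applies. Our results therefore give the sign of every $\gamma_i$ when $|P|\le7$. For larger posets, our argument does not decide the entries $\gamma_i$ with $2\le i<\lfloor(|P|-2)/2\rfloor$.
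\end{remark}

\end{document}
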